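\documentclass[aps,prd,amsmath,amssymb,eqsecnum,nofootinbib]{revtex4}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Quasi-local contribution to the scalar self-force: Convergence for general motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quasi-local expansion of the scalar self-force converges on an explicit domain, for any motion in any analytic spacetime, and we give an explicit bound on its truncation error. The domain depends only on how far the conformal metric departs from flatness in a complex neighbourhood of the particle, and it is optimal as this departure tends to zero. The proof expresses the Hadamard tail exactly as the difference of two elliptic Green functions. As examples, we bound the radius of convergence for a particle at rest in Reissner-Nordstr\"om and Kerr-Newman spacetimes. For a massless field we show that this radius is asymptotic to $2r$ far from the hole, outside a set of radii $r$ of finite logarithmic measure.
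\end{abstract}
\maketitle

\section{Introduction}

Ottewill and Wardell \cite{OW} expanded the quasi-local part of the scalar self-force for non-geodesic motion, and evaluated it through fifth order in the matching time $\Delta\tau$ for a particle at rest in Reissner-Nordstr\"om and Kerr-Newman spacetimes. We now determine an explicit range of $\Delta\tau$ in which the full expansion converges, and bound the terms left out. This information is needed before the series can be relied on in a matched expansion \cite{AW}.

Later work has supplied many more terms \cite{Pade,Transport}, but much less is known about their sum. Hadamard's construction \cite{Hadamard,Friedlander} gives convergence in a sufficiently small neighbourhood, and the recent estimates of Refs.~\cite{FG,LLT} are local in the same sense. The closest work is that of Casals, Dolan, Ottewill and Wardell \cite{Pade}. They estimated the radius of convergence numerically in Schwarzschild and Nariai spacetimes, using a method that relies on spherical symmetry. The truncation error in a conformally flat cosmology is analysed in Ref.~\cite{BGJK}. The convergence regions recently found for Schwarzschild and Kerr \cite{ArWi,CKB} concern quasinormal mode sums. We know of no proven explicit domain for the quasi-local series in a general spacetime or in Kerr-Newman.

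In Sec.~\ref{sec:general} we obtain such a domain for general motion. In Sec.~\ref{sec:stationary} we show that its extent in time doubles when the spacetime is stationary, and that the result is sharp. Secs.~\ref{sec:rn} and \ref{sec:kn} treat Reissner-Nordstr\"om and Kerr-Newman. The first of these also provides a check against the coefficients of Ref.~\cite{OW}.

We use $G=c=1$ and the sign conventions of Ref.~\cite{OW}. Dot products of complex vectors are bilinear, $|\cdot|$ is the Hermitian norm, and $\|\cdot\|$ is the operator norm. We write $B_\kappa$ for the ball of radius $\kappa$ in $\mathbb R^4$, and $B=B_1$.

\section{The quasi-local scalar self-force and its domain of convergence}
\label{sec:general}

Within a normal neighbourhood, the retarded Green function and the quasi-local force are
\begin{equation}
G_{\rm ret}=\theta_-\{U\delta(\sigma)-V\theta(-\sigma)\},\qquad
f_a^{\rm QL}=-q^2\int_{\tau-\Delta\tau}^{\tau}\nabla_aV(x,x')\,d\tau' .
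\label{eq:force}
\end{equation}
Multiplied by $\sqrt{-g}$, the wave operator is
\begin{equation}
P=\partial_a\fg^{ab}\partial_b-\fm,\qquad \fg^{ab}=\sqrt{-g}\,g^{ab},\qquad \fm=\sqrt{-g}\,(m_{\rm field}^2+\xi R).
\end{equation}
In what follows $\fm$ may be any analytic function.

We use Hadamard's theorem \cite{Hadamard,Friedlander} in the following form. If the coefficients are analytic, then $\sigma$, $U$, $V$ and a further biscalar $W$ are holomorphic near coincidence, jointly in both points and in any analytic parameters. They satisfy $U(x,x)=1$, $PV=0$, and $P(U/\sigma+V\ln\sigma+W)=0$ for $\sigma\neq0$.

Take any analytic coordinates whose origin is the present position of the particle and in which $g_{ab}(0)=\eta_{ab}$. Put $x=(iw^0,\mathbf w)$. Then $P=\partial_aA^{ab}\partial_b-\fm$ in the variables $w$, with $A(0)=I$ and $\|A-I\|=\|\fg-\eta\|$. Choose $\rho>0$ and $0\le\epsilon<1$ such that
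\begin{equation}
\begin{gathered}
\fg\text{ and }\fm\text{ are holomorphic near }K_\rho=\{w=zy:\ z\in\mathbb C,\ |z|\le\rho,\ y\in\overline B\},\\
\|\fg-\eta\|\le\epsilon\ \text{ on }K_\rho .
\end{gathered}
\label{eq:hyp}
\end{equation}
Such a choice is always possible. Let $V_n(w,w')$ be the part of the Taylor series of $V$ that is homogeneous of degree $n$ in $(w,w')$, and define
\begin{equation}
b_n=\max_{y,y'\in\overline B}|V_n(y,y')|,\qquad
\kappa(\epsilon)=\exp\left(-\frac{\pi\epsilon}{2\sqrt{1-\epsilon^2}}\right).
\end{equation}

\medskip\noindent
\textbf{Theorem.} \emph{Under the assumption (\ref{eq:hyp}), whatever the size of $\fm$,}
\begin{equation}
\limsup_{n\to\infty}b_n^{1/n}\le\frac1{\kappa(\epsilon)\rho}.
\label{eq:rate}
\end{equation}
\emph{If in addition $\delta\equiv2\epsilon+\rho^2\max_{K_\rho}|\fm|<\gamma<1$, then for every $n$}
\begin{equation}
b_n\le\frac{32}{\pi}\,\frac{\delta}{\gamma-\delta}\binom{n+5}{5}L^{-n-2},\qquad L=\kappa(\gamma)\rho .
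\label{eq:explicit}
\end{equation}

For Eq.~(\ref{eq:rate}) it is enough that (\ref{eq:hyp}) hold with $\fg$ replaced by $\Omega^2\fg$, where $\Omega$ is holomorphic and nonzero near $K_\rho$ and $\Omega^2\fg=\eta$ at the origin. Indeed, $\Omega P\Omega$ is an operator of the same form with a different $\fm$, and its tail is $V/[\Omega(x)\Omega(x')]$.

The proof has four steps. It uses contours of the kind familiar from complex scaling \cite{SZ}. Complex elliptic operators obtained by Wick rotation of an analytic metric also appear in Ref.~\cite{Wrochna}.

\medskip\noindent\emph{Step 1: two Dirichlet problems.}
Fix $\gamma\in(\epsilon,1)$, and put $p=\sqrt{1-\gamma^2}/\gamma$ and $\kappa=\kappa(\gamma)=e^{-\pi/(2p)}$. In this section $y=r\hat y$ with $r=|y|$. Define two contours $\Gamma_\pm\subset\mathbb C^4$ by
\begin{equation}
w=e^{i\vartheta(r)}y,\quad y\in B,\qquad
\vartheta(r)=\begin{cases}0,&r\le\kappa,\\ \pm p\ln(r/\kappa),&\kappa\le r\le1.\end{cases}
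\end{equation}
They share the real ball $B_\kappa$. Since $\vartheta(1)=\pm\pi/2$, they also share their boundary, the sphere $S=\{i\hat y\}$.

Let $\beta=r\,d\vartheta/dr$ and $j=1+i\beta$, so that $|j|\le1/\gamma$. The Jacobian determinant is $J=e^{4i\vartheta}j$. On the contour, the gradient with respect to $w$ is $\partial=e^{-i\vartheta}(j^{-1}\hat y\,\partial_r+\nabla_\perp)$. For $|z|<\rho$ consider the rescaled operator $P_z=\partial_aA^{ab}(zw)\partial_b-z^2\fm(zw)$ and the bilinear forms
\begin{equation}
\cB_\pm(u,v)=\int_B\left[A^{ab}(zw)\,\partial_au\,\partial_bv+z^2\fm(zw)\,uv\right]J\,d^4y .
\end{equation}
If $u$ is holomorphic near the contour and $v\in H^1_0(B)$, then $\cB_\pm(u,v)=-\int(P_zu)\,vJ\,d^4y$. This is integration by parts, using the fact that the cofactor matrix of a Lipschitz map is divergence free.

The substitution $u=e^{-i\vartheta}\varphi$, $v=e^{-i\vartheta}\psi$ gives
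\begin{equation}
\cB_\pm=\int_B j\left[A^{ab}D_a\varphi\,D_b\psi+z^2e^{2i\vartheta}\fm\,\varphi\psi\right]d^4y,\qquad
D=\frac{\hat y}{j}\left(\partial_r-\frac{i\beta}{r}\right)+\nabla_\perp .
\label{eq:form}
\end{equation}
Let $D_0=j^{-1}\hat y\,\partial_r+\nabla_\perp$. Since ${\rm Re}\,j^{-1}=|j|^{-2}$ and ${\rm Re}\,j=1$, we have
\begin{equation}
{\rm Re}\,(j\,D_0\varphi\cdot D_0\bar\varphi)=|D_0\varphi|^2=|D_0\bar\varphi|^2,\qquad
{\rm Re}\,(jA^{ab}D_{0a}\varphi\,D_{0b}\bar\varphi)\ge\left(1-\frac\epsilon\gamma\right)|D_0\varphi|^2 .
\end{equation}
The principal part of (\ref{eq:form}) is therefore coercive on $H_0^1(B)$. The other terms have bounded coefficients and at most one derivative, so they are compact.

At $z=0$ the whole form is coercive. Writing $\varphi=F/r$, we have $r^2D\varphi=\hat y\,(j^{-1}r\partial_rF-F)+\nabla_{S^3}F$. With $\psi=\bar\varphi$ the cross term is a total derivative, which leaves
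\begin{equation}
{\rm Re}\,\cB_\pm\big|_{z=0}=\int_0^1\frac{dr}{r}\int_{S^3}\left(\frac{|r\partial_rF|^2}{|j|^2}+|\nabla_{S^3}F|^2+|F|^2\right)\equiv\|\varphi\|_*^2 .
\label{eq:star}
\end{equation}
This norm is equivalent to that of $H^1_0(B)$.

For $f\in L^2(B_\kappa)$, let $u\in H^1_0(B)$ solve $\cB_\pm(u,v)=\int fv\,d^4y$ for all $v\in H_0^1(B)$, and let $G_\pm(z)f$ be the restriction of $u$ to $B_\kappa$. By the Lax-Milgram lemma and the analytic Fredholm theorem \cite{RS}, the operators $G_\pm(z)$ on $L^2(B_\kappa)$ are meromorphic in $|z|<\rho$ and regular at $z=0$.

\medskip\noindent\emph{Step 2: an exact formula for the tail.}
Let $\mathbf V_n$ be the integral operator on $L^2(B_\kappa)$ with kernel $V_n(y,y')$. We claim that near $z=0$
\begin{equation}
\mathbf F(z)\equiv4\pi i\,[G_+(z)-G_-(z)]=\sum_{n\ge0}z^{n+2}\,\mathbf V_n .
\label{eq:identity}
\end{equation}
That is, $z^2V(zy,zy')$ is $4\pi i$ times the difference of the two Green functions.

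For $h\in H^{1/2}(S)$ and small $z$, let $E_\pm(z)h$ be the weak solution of $P_zu=0$ on $\Gamma_\pm$ with boundary value $h$. We first show that
\begin{equation}
E_+(z)h=E_-(z)h\quad\text{on }B_\kappa .
\label{eq:same}
\end{equation}
By density we may take $h$ to be a polynomial. Expand $P_z=\partial\cdot\partial+\sum_{k\ge1}z^kP^{(k)}$, where each $P^{(k)}$ has polynomial coefficients. The Taylor coefficients $u_k$ of $E_\pm(z)h$ are the unique solutions of
\begin{equation}
\partial\cdot\partial\,u_k=-\sum_{l=1}^kP^{(l)}u_{k-l},\qquad u_k|_S=\delta_{k0}\,h .
\end{equation}
Now $w\cdot w=-1$ on $S$, and the map $\chi\mapsto\partial\cdot\partial\,[(w\cdot w+1)\chi]$ is a bijection of the polynomials in $w$. This is Fischer's classical argument \cite{KL}. The map is triangular with respect to degree, and its leading part multiplies $(w\cdot w)^kY_l$ by $4(k+1)(k+l+2)$ when $Y_l$ is a homogeneous harmonic polynomial of degree $l$. By induction each $u_k$ is therefore a polynomial in $w$, the same one on both contours. This proves (\ref{eq:same}).

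Next, let $y'$ range over a compact subset of $B_\kappa$, and put
\begin{equation}
\cH(w,y')=\frac{U}{\sigma_z}+z^2V\ln\sigma_z+z^2W,\qquad \sigma_z=z^{-2}\sigma,
\end{equation}
where $\sigma,U,V,W$ are evaluated at $(zw,zy')$. For $r\ge\kappa$, if $\alpha$ is the angle between $\hat y$ and $y'$, then
\begin{equation}
2\sigma_0=(w-y')\cdot(w-y')=r^2e^{2i\vartheta}\left(1-\frac{|y'|}{r}e^{i(\alpha-\vartheta)}\right)\left(1-\frac{|y'|}{r}e^{-i(\alpha+\vartheta)}\right).
\label{eq:factor}
\end{equation}
Hence $|\sigma_0|\ge{\rm const}\,|w-y'|^2$ on both contours, and $\sigma_z=\sigma_0[1+O(z)]$ uniformly. For small $z$, the logarithm continued from $B_\kappa$ thus defines functions $\cH_\pm$ on $\Gamma_\pm$ that are singular only at $w=y'$.

These functions satisfy $-P_z\cH_\pm=8\pi^2\delta^4(y-y')$. The constant is the flux of the leading term $2/(g_{ab}\Delta y^a\Delta y^b)$. It equals $8\pi^2$ for every real positive $g_{ab}$, and so by analyticity for every complex $g_{ab}$ near $I$.

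A point of $S$ has $(\vartheta,\alpha)=(\pi/2,\alpha)$ on $\Gamma_+$ and $(-\pi/2,\pi-\alpha)$ on $\Gamma_-$. This change only exchanges the two brackets in (\ref{eq:factor}), and both brackets have positive real part throughout. The two logarithms therefore differ only through the term $2i\vartheta$, so that
\begin{equation}
\cH_+-\cH_-=2\pi i\,z^2V(zw,zy')\quad\text{on }S .
\label{eq:jump}
\end{equation}
For $f\in C_c^\infty(B_\kappa)$ let $h_\pm$ be the boundary value of $\cH_\pm f=\int\cH_\pm(\cdot,y')f(y')\,d^4y'$. Then $8\pi^2G_\pm f=\cH_\pm f-E_\pm h_\pm$. On $B_\kappa$ we have $\cH_+=\cH_-$, so (\ref{eq:same}) gives
\begin{equation}
8\pi^2(G_+-G_-)f=-E_+(h_+-h_-)=-2\pi i\,z^2\int V(zy,zy')f(y')\,d^4y' .
\end{equation}
The last equality holds because the right side of (\ref{eq:jump}) already solves $P_zu=0$ on $\Gamma_+$. Comparing powers of $z$, and using the density of such $f$, proves (\ref{eq:identity}).

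\medskip\noindent\emph{Step 3: the poles cancel.}
For $0<t<1$ let $(\Lambda_tf)(y)=f(ty)$ on $L^2(B_\kappa)$. Homogeneity gives $\Lambda_t\mathbf V_n\Lambda_t^*=t^n\mathbf V_n$, so
\begin{equation}
\mathbf F(tz)=t^2\Lambda_t\mathbf F(z)\Lambda_t^* .
\end{equation}
This holds near $z=0$, and hence throughout $|z|<\rho$ as an identity of meromorphic functions. Suppose that $\mathbf F$ has a pole at $z_1$ with leading coefficient $\mathbf R\neq0$. Poles are isolated, so the left side is regular at $z_1$ for all $t<1$ close to 1. Then $\Lambda_t\mathbf R\Lambda_t^*=0$, and letting $t\to1$ gives $\mathbf R=0$, a contradiction. Thus $\mathbf F$ is holomorphic in $|z|<\rho$, and
\begin{equation}
\limsup_{n\to\infty}\|\mathbf V_n\|^{1/n}\le1/\rho .
\label{eq:oprate}
\end{equation}

When $\delta<\gamma$ we can be explicit. From (\ref{eq:star}),
\begin{equation}
\int|D\varphi|^2\,d^4y\le2\|\varphi\|_*^2,\qquad \int r^{-2}|\varphi|^2\,d^4y\le\|\varphi\|_*^2 .
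\end{equation}
The form (\ref{eq:form}) therefore differs from its value at $z=0$ by at most $(\delta/\gamma)\|\varphi\|_*\|\psi\|_*$. Also $\|\varphi\|_{L^2(B_\kappa)}\le\kappa\|\varphi\|_*$. A Neumann series then gives $\|G_\pm(z)-G_\pm(0)\|\le\kappa^2\delta/(\gamma-\delta)$, and Cauchy's estimate applied to (\ref{eq:identity}) gives
\begin{equation}
\|\mathbf V_n\|\le8\pi\kappa^2\,\frac{\delta}{\gamma-\delta}\,\rho^{-n-2}.
\label{eq:opexplicit}
\end{equation}

\medskip\noindent\emph{Step 4: pointwise bounds.}
The uniform measure on $S^5$ projects to the uniform measure on $B$. The polynomials of degree at most $n$ on $S^5$ form a rotation invariant space of dimension at most $2\binom{n+5}{5}$. In such a space the maximum of $|\chi|^2$ is at most the dimension times the mean of $|\chi|^2$. It follows that the reproducing kernel $k_y$ for polynomials of degree at most $n$ in $L^2(B_\kappa)$ satisfies
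\begin{equation}
\|k_y\|^2\le2\binom{n+5}{5}\Big/\frac{\pi^2\kappa^4}{2},\qquad y\in\overline{B_\kappa}.
\end{equation}
Since $V_n(y,y')=\int k_y\,\mathbf V_nk_{y'}$, rescaling to the unit ball gives
\begin{equation}
b_n\le\frac{4}{\pi^2}\binom{n+5}{5}\kappa^{-n-4}\,\|\mathbf V_n\| .
\end{equation}
With (\ref{eq:opexplicit}) this is Eq.~(\ref{eq:explicit}). With (\ref{eq:oprate}), on letting $\gamma\downarrow\epsilon$, it is Eq.~(\ref{eq:rate}). This completes the proof.

\medskip
We now return to the self-force. Suppose that a homogeneous polynomial $\chi$ of degree $n$ is bounded by 1 on $B$. Then for real $t$ and $\mathbf x$,
\begin{equation}
|\chi(-it,\mathbf x)|\le(|t|+|\mathbf x|)^n .
\label{eq:lie}
\end{equation}
This is a case of Siciak's estimate on the Lie ball \cite{Siciak}. To see it, restrict $\chi$ to the plane containing the time axis and $\mathbf x$, with coordinates $(y_1,y_2)$. By homogeneity, $|\chi|\le1$ on the torus $|y_1+iy_2|=|y_1-iy_2|=1$. The maximum principle extends this bound to the bidisc, which gives (\ref{eq:lie}).

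Write the integrand of (\ref{eq:force}) as in Ref.~\cite{OW},
\begin{equation}
\nabla_aV=\sum_{n\ge0}V_{a,n}(\Delta x),\qquad \Delta x=x-x',
\label{eq:series}
\end{equation}
with $V_{a,n}$ homogeneous of degree $n$. It is the gradient of $V_{n+1}$ in its first argument, evaluated at $(0,-\Delta x)$. Kellogg's inequality \cite{Kellogg} bounds each first derivative of a polynomial of degree $n$ on $B$ by $n^2$ times its maximum. Hence
\begin{equation}
|V_{a,n}(\Delta x)|\le(n+1)^2b_{n+1}\,\ell^{\,n},\qquad \ell=|\Delta x^0|+|\Delta\mathbf x| .
\label{eq:term}
\end{equation}
The series therefore converges absolutely, and uniformly on compact sets, in the region
\begin{equation}
\ell<\kappa(\epsilon)\rho .
\label{eq:domain}
\end{equation}

Suppose that the segment of world line in (\ref{eq:force}) lies in this region and in a normal neighbourhood. The tail is analytic inside the light cone there, because analytic singularities propagate only along null geodesics \cite{Hormander}. The sum of (\ref{eq:series}) therefore equals $\nabla_aV$ along the whole segment. If $f_a^{[N]}$ is the force computed from the terms with $n\le N$, and $\ell_*$ is the largest value of $\ell$ on the segment, then
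\begin{equation}
\left|f_a^{\rm QL}-f_a^{[N]}\right|\le q^2\Delta\tau\sum_{n>N}(n+1)^2b_{n+1}\,\ell_*^{\,n}.
\label{eq:error}
\end{equation}
No bound on the acceleration is needed, and the world line need not be analytic. The equations of motion are projections of $f_a$, so they converge in the same region.

\section{Particle at rest in a stationary spacetime}
\label{sec:stationary}

Suppose that $\fg$ and $\fm$ are independent of $x^0$. We may then translate both points in time, and $V_{a,n}$ is the gradient of $V_{n+1}$ at
\begin{equation}
x=(\tfrac12\Delta x^0,\mathbf 0),\qquad x'=(-\tfrac12\Delta x^0,-\Delta\mathbf x).
\end{equation}
When the vector $(\tfrac12\Delta w^0,\Delta\mathbf w)$ is real and lies in $B$, so do both arguments. Applying (\ref{eq:lie}) to this vector shows that Eqs.~(\ref{eq:term})--(\ref{eq:error}) hold, for any motion, with
\begin{equation}
\ell=\tfrac12|\Delta x^0|+|\Delta\mathbf x| .
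\label{eq:ellstat}
\end{equation}

For a particle at rest, $x^0$ is proper time and $\ell=(\tau-\tau')/2$. The expansions of the force and of $V$ in powers of $\Delta\tau$ therefore converge for
\begin{equation}
|\Delta\tau|<2\kappa(\epsilon)\rho .
\label{eq:rest}
\end{equation}
When (\ref{eq:explicit}) applies and $\Delta\tau<2L$, integrating each term gives the fully explicit estimate
\begin{equation}
\left|f_a^{\rm QL}-f_a^{[N]}\right|\le\frac{32q^2}{\pi}\,\frac{\delta}{\gamma-\delta}\,\frac{\Delta\tau}{L^3}\sum_{n>N}(n+1)\binom{n+6}{5}\left(\frac{\Delta\tau}{2L}\right)^n .
\end{equation}

To see that these domains are sharp, take $\fg=\eta$ and $\fm=15/(4\zeta^2)$, with $\zeta=\rho_0+x^3$. This is conformally related to a field with $m_{\rm field}^2=7/4$ in anti-de Sitter spacetime of unit radius, where a particle at fixed $\mathbf x$ is uniformly accelerated. The tail is the regular invariant solution with $V(x,x)=\fm/2$, namely
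\begin{equation}
V=\frac{15}{8\zeta\zeta'}\;{}_2F_1\!\left(\frac72,-\frac12;2;\frac{(\Delta x^0)^2-|\Delta\mathbf x|^2}{4\zeta\zeta'}\right).
\end{equation}
Assumption (\ref{eq:hyp}) holds with $\epsilon=0$ for every $\rho<\rho_0$, and $\kappa(0)=1$. The tail is singular at the separation $\Delta x^0=2\rho_0$, and also at the separation $\Delta x^3=\rho_0$. Neither coefficient in (\ref{eq:ellstat}) can therefore be reduced.

A loss linear in $\epsilon$ is also unavoidable. In the same example, introduce a coordinate $s$ by
\begin{equation}
\zeta=(s+\rho_1)\left[1+\frac{\epsilon_1(s-\rho_1)}{2\rho_1}\right],\qquad \rho_0=\rho_1\left(1-\frac{\epsilon_1}{2}\right),
\end{equation}
with $\epsilon_1$ small. Then (\ref{eq:hyp}) holds for all $\rho<\rho_1$ with $\epsilon=\epsilon_1/(1-\epsilon_1)$, while the true radius in time is $2\rho_1(1-\epsilon_1/2)$. The best possible function $\kappa$ thus lies between our $1-\pi\epsilon/2+O(\epsilon^2)$ and $1-\epsilon/2+O(\epsilon^2)$.

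In the examples below we write, for a particle at rest,
\begin{equation}
V=\sum_{j\ge0}v_j\,\Delta t^{2j},
\label{eq:vj}
\end{equation}
where $t$ is the usual Killing time, and we call the radius of convergence $T$. The quasi-local rate of mass change is $q^2[V(\Delta t)-v_0]$, so the force series cannot converge beyond $T$. Our lower bounds on $T$ hold for every component of the force, and for any $m_{\rm field}$ and $\xi$.

\section{Particle at rest in Reissner-Nordstr\"om spacetime}
\label{sec:rn}

Let $|Q|\le M$, $\mu_\pm=(M\pm Q)/2$ and $k=\sqrt{\mu_+\mu_-}$. In isotropic coordinates, with $s=|\mathbf x|$ and $r=s+M+k^2/s$, the line element is
\begin{equation}
\frac{r^2}{s^2}\left(-\frac{dt^2}{\cN^2}+d\mathbf x^2\right),\qquad
\cN(s)=\frac{(s+\mu_+)^2(s+\mu_-)^2}{s^2(s^2-k^2)} .
\end{equation}
Place the particle at $s_0>k$, put $x^0=t/\cN(s_0)$, and let $\nu=\cN(s)/\cN(s_0)$. After a conformal rescaling, $\fg={\rm diag}(-\nu,\nu^{-1},\nu^{-1},\nu^{-1})$.

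We need an elementary fact. For $\lambda<1$, the function $\ln(1+\zeta)$ maps the disc $|\zeta|\le\lambda$ onto a convex set. Hence
\begin{equation}
\left|\sqrt{(1+\zeta_1)(1+\zeta_2)}-1\right|\le\lambda\qquad\text{if }|\zeta_1|,|\zeta_2|\le\lambda .
\label{eq:mean}
\end{equation}
On $K_\rho$ we have $s^2=(s_0+\zeta e^{i\alpha})(s_0+\zeta e^{-i\alpha})$ with $|\zeta|\le\rho$ and $\alpha$ real, and so $|s-s_0|\le\rho$. For $\rho<s_0-k$ the coefficients are holomorphic there. Moreover,
\begin{equation}
-\frac{d\ln\cN}{ds}=\frac{2\mu_+}{s(s+\mu_+)}+\frac{2\mu_-}{s(s+\mu_-)}+\frac{2k^2}{s(s^2-k^2)},
\end{equation}
and on the disc $|s-s_0|\le u$ each term is largest in modulus at $s=s_0-u$. Integrating along a radius gives $|\nu^{\pm1}-1|\le\cN(s_0-\rho)/\cN(s_0)-1$. Equation~(\ref{eq:rest}) now yields
\begin{equation}
T\ge2\cN(s_0)\,\rho\;\kappa\!\left(\frac{\cN(s_0-\rho)}{\cN(s_0)}-1\right)
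\label{eq:rnbound}
\end{equation}
for every $\rho<s_0-k$ such that the argument of $\kappa$ is less than 1. At large $r$, the choice $\rho=s_0-\sqrt{\pi Ms_0}$ gives
\begin{equation}
T\ge2r-4\sqrt{\pi Mr}+O(M).
\end{equation}
A light ray sent once around the hole returns after a time $2r+O(M\ln(r/M))$, and the normal neighbourhood has ended by then. The series therefore converges over a fraction of that neighbourhood which tends to one.

For an upper bound on $T$ we shall need the leading far-field term of every $v_j$ for a massless field. Rescaling the field by $(1-k^2/s^2)^{1/2}$ turns the wave operator into $-\partial_t^2+\nabla^2-Y$. Through second order in $M$ and $Q$,
\begin{equation}
Y=\left(\frac{4M}{s}+\frac{15M^2-3Q^2}{2s^2}\right)\partial_t^2-\frac{M^2-Q^2}{4s^4}.
\label{eq:Y}
\end{equation}

For an ordinary static potential $Y$, the tail is $V=-\frac12\sum_ia_{i+1}(\Delta t/2)^{2i}/i!$ \cite{DF}. Here the $a_i$ are the diagonal heat coefficients of $-\nabla^2+Y$. By the Feynman-Kac formula, the terms of $\sum a_i\tau^i$ that are linear and quadratic in $Y$ are
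\begin{equation}
-\tau\int_0^1e^{\tau u(1-u)\nabla^2}Y\,du,\qquad
\tau^2\iint_{0<u<u'<1}e^{\tau u(1-u')\nabla^2}(Y^2)\,du\,du' ,
\end{equation}
where the second expression assumes that $Y$ is harmonic. The corresponding terms in $V$ are
\begin{equation}
V^{(1)}=\frac12\sum_{i\ge0}\frac{(\Delta t/2)^{2i}}{(2i+1)!}\nabla^{2i}Y,\qquad
V^{(2)}=-\frac12\sum_{i\ge1}\frac{(\Delta t/2)^{2i}}{i\,(2i)!}\nabla^{2i-2}(Y^2).
\end{equation}
The factors $\partial_t^2$ in (\ref{eq:Y}) commute with everything in the Born series, so they may be applied afterwards.

Let $X=\Delta t/(2s)$, and use $\nabla^2s^{-m}=m(m-1)s^{-m-2}$. The term $4M/s$ contributes nothing at first order, in agreement with Ref.~\cite{PP}. At second order it contributes $-4M^2\partial_t^4\sum_{i\ge1}X^{2i}/[i^2(2i-1)]$. Adding the first-order contributions of the other two terms, we find
\begin{equation}
V=\frac1{s^4}\sum_{j\ge0}(j+1)\left[-M^2\,\frac{2j+1}{j+2}+\frac{15M^2-3Q^2}{8}\,\frac{2j+1}{2j+3}-\frac{M^2-Q^2}{8}\right]X^{2j}
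\end{equation}
to second order. The rescaling of the field and the difference between $s$ and $r$ matter only at third order. Simplifying, for each fixed $j$,
\begin{equation}
v_j=-\frac{j(j+1)}{2(2j+3)}\left(Q^2+\frac{j-1}{j+2}\,M^2\right)\frac{1}{4^j\,r^{2j+4}}+O(r^{-2j-5}).
\label{eq:far}
\end{equation}
For $j=1$ and $j=2$ the leading terms are $-Q^2/(20r^6)$ and $-(36Q^2+9M^2)/(1344r^8)$. These agree with the large-$r$ limits of $\tilde v_{100}$ and $\tilde v_{200}$ in Ref.~\cite{OW}.

\section{Particle at rest in Kerr-Newman spacetime}
\label{sec:kn}

Let $a\ge0$, $M>0$ and $a^2+Q^2\le M^2$. In Kerr-Schild coordinates, $\sqrt{-g}=1$ and $g^{ab}=\eta^{ab}-Hl^al^b$, where $l^a=(-1,\mathbf l)$, $\mathbf l\cdot\mathbf l=1$ and
\begin{equation}
H=\frac{M}{R_+}+\frac{M}{R_-}-\frac{Q^2}{R_+R_-},\qquad
l_1\pm il_2=\frac{x^1\pm ix^2}{r\pm ia},\qquad l_3=\frac{x^3}{r}=\frac{R_--R_+}{2ia}.
\end{equation}
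Here $R_\pm=r\mp ia\cos\theta$ is the square root of $(\mathbf x\mp ia\mathbf e_3)\cdot(\mathbf x\mp ia\mathbf e_3)$. For a particle at rest, $\Delta t$ is the same as in Boyer-Lindquist coordinates.

Place the particle at a point $\mathbf x_0$ in the exterior and outside the ergosphere, so that $0\le H_0<1$. Put $b=(r_0^2+a^2)^{1/2}$. The Euclidean distance from $\mathbf x_0$ to the ring singularity is
\begin{equation}
d=b-a\sin\theta_0,\qquad\text{and}\qquad d\le|R_\pm(\mathbf x_0)|\le b .
\end{equation}

Consider the points $\mathbf x=\mathbf x_0+z\mathbf y$ with $\mathbf y$ real and $|\mathbf y|\le1$. The functions $1/R_\pm$ are harmonic in the real ball of radius $d$ about $\mathbf x_0$, so their expansions in homogeneous polynomials converge in that ball. Thus $R_\pm^2$, a polynomial of degree at most two in $z$, has no zeros in $|z|<d$. For $|z|\le\lambda d$ with $\lambda<1$, Eq.~(\ref{eq:mean}) then gives $|R_\pm/R_\pm(\mathbf x_0)-1|\le\lambda$. Since $r=(R_++R_-)/2$, it follows that
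\begin{equation}
|R_\pm|\ge(1-\lambda)d,\qquad |r\pm ia|\ge(1-\lambda)b,\qquad |x^1\pm ix^2|\le(1+\lambda)b .
\end{equation}
The metric is therefore holomorphic at these points, and $|l_1\pm il_2|\le(1+\lambda)/(1-\lambda)$. Using $l_3^2=1-(l_1+il_2)(l_1-il_2)$, we obtain $|l|^2\le8/(1-\lambda)^2$ and
\begin{equation}
\|Hl^al^b\|\le h(\lambda)\equiv\frac{16M}{(1-\lambda)^3d}+\frac{8Q^2}{(1-\lambda)^4d^2}.
\end{equation}

We pass to the rest frame of the particle, with the origin moved to its position, by the linear map
\begin{equation}
\hat x^0=\sqrt{1-H_0}\;t-\frac{H_0\,x_\parallel}{\sqrt{1-H_0}},\qquad
\hat x_\parallel=\frac{x_\parallel}{\sqrt{1-H_0}},\qquad \hat{\mathbf x}_\perp=\mathbf x_\perp ,
\end{equation}
where $\parallel$ refers to the direction of $\mathbf l(\mathbf x_0)$. This map has unit determinant and norm at most $(1+H_0)/\sqrt{1-H_0}$. It makes the metric equal to $\eta$ at the particle and independent of $\hat x^0$.

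The inverse of its spatial part is a contraction. For $\rho\le\lambda d$, the spatial points of $K_\rho$ are thus of the form just considered, with $|z|\le\rho$. Applying the Schwarz lemma in $z$ to $Hl^al^b$ minus its value at $\mathbf x_0$, we find that (\ref{eq:hyp}) holds with
\begin{equation}
\epsilon=\frac{2(1+H_0)^2}{1-H_0}\,\frac{h(\lambda)}{\lambda d}\,\rho,\qquad 0<\rho\le\lambda d,
\label{eq:kneps}
\end{equation}
provided that this is less than 1. For any motion through $\mathbf x_0$, the series therefore converges when $|\Delta\hat x^0|+2|\Delta\hat{\mathbf x}|<2\kappa(\epsilon)\rho$. For a particle at rest,
\begin{equation}
T\ge\frac{2\kappa(\epsilon)\rho}{\sqrt{1-H_0}} .
\end{equation}
Far from the hole we take $\rho=\lambda d$ and $1-\lambda=(M/d)^{1/4}$. Then $\epsilon=O((M/d)^{1/4})$. Dropping the subscript on $r_0$, we have, uniformly in $\theta$, $a$ and $Q$,
\begin{equation}
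T\ge2r\left[1-O\big((M/r)^{1/4}\big)\right].
\label{eq:knlower}
\end{equation}

We now show that the coefficient $2$ is exact for a massless field. Fix $\theta$ and put $u=1/r$. By scaling, $r^{2j+2}v_j$ is the coefficient at radius 1 for the parameters $(uM,ua,uQ)$. By Hadamard's theorem it is holomorphic in a disc $|u|<u_0$ and bounded there by $C^{j+1}$.

The coefficient $v_j$ is even in $a$, by reflection in the azimuth. It is also even in $Q$, and it vanishes when $M=Q=0$. The spin therefore first enters at order $u^3$, and (\ref{eq:far}) holds in Kerr-Newman as well. In particular, $r^{2j+4}v_j$ is holomorphic at $u=0$. Define
\begin{equation}
\Phi(u)=\limsup_{j\to\infty}\frac1{2j}\ln\left|r^{2j+4}v_j\right| .
\end{equation}
For $u>0$ we have $\Phi=\ln(r/T)$, while (\ref{eq:far}) gives $\Phi(0)=-\ln2$.

The function $\Phi$ is an upper limit of subharmonic functions that are locally uniformly bounded above. By the Brelot-Cartan theorem \cite{Ransford}, its upper regularization $\Phi^*\ge\Phi$ is subharmonic and equals $\Phi$ outside a polar set. Such a set meets the real axis in measure zero.

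Near $0$, the Riesz decomposition writes $\Phi^*$ as a harmonic function plus $\int\ln|u-\zeta|\,d\mu(\zeta)$, where $\mu$ is a finite positive measure. It has no mass at $0$, because $\Phi^*(0)\ge-\ln2$. Since $|1-u/\zeta|\ge|1-u/|\zeta||$ for $u>0$, we obtain, as $u\downarrow0$,
\begin{equation}
\Phi^*(u)\ge-\ln2-\Psi(u)+o(1),\qquad
\Psi(u)=\int\ln^+\frac{1}{\big|1-u/|\zeta|\big|}\,d\mu(\zeta).
\end{equation}
Furthermore,
\begin{equation}
\int_0^\infty\Psi(u)\,\frac{du}{u}=\mu(\mathbb C)\int_0^2\ln\frac1{|1-x|}\,\frac{dx}{x}<\infty .
\end{equation}
Hence $\Psi(u)\to0$ as $u\downarrow0$ outside a set of finite logarithmic measure, and $T\le(2+o(1))\,r$ outside such a set. Combining this with (\ref{eq:knlower}), we arrive at our result. For each $\theta$ there is a set $\mathcal E$ of radii with $\int_{\mathcal E}dr/r<\infty$ such that
\begin{equation}
\lim_{r\to\infty,\ r\notin\mathcal E}\frac{T(r,\theta)}{2r}=1 .
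\label{eq:knlimit}
\end{equation}
In particular, $\liminf_{r\to\infty}T/(2r)=1$ without any exception.

\section{Conclusions}

The quasi-local expansion of Ref.~\cite{OW} converges geometrically for every motion in the explicit region (\ref{eq:domain}), with the error bound (\ref{eq:error}). In a stationary spacetime the region is twice as long in time. It does not depend on the size of the field mass or of the curvature coupling, and it is optimal in the conformally flat case. In Kerr-Newman it captures the true radius of convergence to leading order at large distance, in the sense of Eq.~(\ref{eq:knlimit}).

Two limitations remain. First, the bounds are conservative in the strong field. At $r=10M$ in Schwarzschild, Eq.~(\ref{eq:rnbound}) with $\rho=4.5M$ guarantees only about $7.6M$, whereas the numerical estimates of Ref.~\cite{Pade} put the radius near the light-crossing time. Second, we have not shown that the exceptional set in (\ref{eq:knlimit}) can be removed. It does not affect any of the lower bounds.

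The identity (\ref{eq:identity}) is exact and assumes no symmetry. Contours better adapted to the metric than the spirals used here may therefore give stronger bounds close to the hole.

\end{document}
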